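\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newcommand{\CC}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathbf\Gamma}
\newcommand{\ii}{\textup{i}}
\newcommand{\p}{\mathfrak p}
\newcommand{\W}{\mathcal W}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\diag}{\operatorname{diag}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Hypergeometric integrals over local fields]
{Type I hypergeometric integrals on the root system $A_n$ over local fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sarkissian and Spiridonov proved the Derkachov--Manashov transformation between
$n$-fold and $m$-fold complex Mellin--Barnes integrals of type $A$. We show that it
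is the case $F=\CC$ of an identity valid over every local field $F$. The integration
is performed against the Plancherel measure of $GL_n(F)$, and the parameters are
representations of $GL_N(F)$, not necessarily induced from characters. The identity
is a limit of a more general transformation with a free argument $z\in F^\times$.
As special cases we obtain Gustafson's $A_n$ beta integral and Rains'
$A_n\leftrightarrow A_m$ transformation over all local fields.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Hypergeometric functions are traditionally attached to the real or complex numbers,
but their simplest properties do not depend on this choice. Gamma functions and Gauss
sums are Mellin transforms of additive characters, and integrals of Euler type can be
studied over any local field \cite{GGR}. The Selberg integral is known in this
generality \cite{FZ}. Less is known about integrals of Mellin--Barnes type. Barnes'
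first lemma was carried over to finite fields by Helversen-Pasotto \cite{HP} and to
non-archimedean fields by Li \cite{Li}. Univariate integrals of this kind also
describe $6j$-symbols over local fields \cite{VW}.

Multiple Mellin--Barnes integrals on root systems go back to Gustafson \cite{Gus}.
At the elliptic level, Rains \cite{Rains} discovered transformations between such
integrals of different dimensions. Derkachov and Manashov \cite{DM} evaluated the
complex Gustafson integrals and conjectured two transformations for them, one of type
$A$ and one of type $C$ (their formulas (6.6) and (6.7)). Sarkissian and Spiridonov
\cite{SS} proved both conjectures by degenerating Rains' formulas, and they obtained
the complex $A_n\leftrightarrow A_m$ transformation as well. A related complex identity
with an extra argument expresses a duality of two-dimensional gauge theories;
see Benini, Park and Zhao \cite{BPZ}.

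Here we extend the type $A$ transformations of \cite{SS} to an arbitrary local field
$F$, of any characteristic. For $N=n+m+1$, and representations $\sigma,\tau$ of
$GL_N(F)$ in a natural domain of absolute convergence, we prove that
\begin{multline}\label{main0}
\int \omega_\pi(-1)^N\,\G(\sigma\times\pi)\,\G(\tau\times\tilde\pi)\,d\mu_n(\pi)\\
=\frac{\omega(-1)^m\,\G(\sigma\times\tau)}{\G(\omega|\cdot|^{-m})}
\int \omega_\pi(-1)^N\,\G(\hat\sigma\times\pi)\,\G(\hat\tau\times\tilde\pi)\,d\mu_m(\pi).
\end{multline}
In this formula $\mu_n$ is the Plancherel measure of $GL_n(F)$, $\G$ is a
Rankin--Selberg gamma factor, $\omega=\omega_\sigma\omega_\tau$ is the product of the central
characters, and $\hat\sigma=\tilde\sigma|\det|^{1/2}$. The precise statement is
Theorem~\ref{T2}, which we deduce from the more general Theorem~\ref{T1}. For
$F=\CC$ we recover the result of \cite{SS}, with a proof that does not use elliptic
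integrals. For $F\ne\CC$ the multivariate identities appear to be new. They involve
the whole tempered spectrum, including the supercuspidal representations.
The type $C$ transformation is not extended here.

For non-archimedean fields we evaluate the $GL_N\times GL_N$ functional equation on
Howe vectors. These vectors are a standard tool for extracting Bessel functions from
Rankin--Selberg integrals; see \cite{Chai} and the references there. For a link
between the classical Barnes integrals and Whittaker--Plancherel theory see \cite{GK}.
For $F=\CC$ we use the determinants and residue sums of \cite{DM,BPZ}. For $F=\R$ the
determinants are replaced by Pfaffians.

Let us recall the basic special function. Fix a non-trivial additive character $\psi$
of $F$ and the self-dual measure $dy$, and let $|\cdot|$ be the module of $F$. For a
quasi-character $\chi$ of $F^\times$ put, by analytic continuation,
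\begin{equation}\label{gam}
\G(\chi)=\int_F\psi(y)\chi(y)\frac{dy}{|y|},\qquad
\G(\chi)\,\G(\chi^{-1}|\cdot|)=\chi(-1).
\end{equation}
Write $\iota(y)=y$. Over $\CC$ we take $\psi(y)=e^{\ii(y+\bar y)}$ and
$\chi=\iota^x\bar\iota^{\,x'}$ with $x-x'\in\Z$. Over $\R$ we take $\psi(y)=e^{\ii y}$ and
$\chi=\sgn^\epsilon|\cdot|^x$. Then, respectively,
\[
\G(\chi)=\ii^{\,x-x'}\frac{\Gamma(x)}{\Gamma(1-x')},\qquad
\G(\chi)=\frac{\Gamma(x)}{\sqrt{2\pi}}\big(e^{\pi\ii x/2}+(-1)^\epsilon e^{-\pi\ii x/2}\big).
\]
In both cases $\G(\chi\iota)=\ii x\,\G(\chi)$. For non-archimedean $F$, with ring of
integers $O$, prime ideal $\p$ and $q=\#O/\p$, we take $\psi$ trivial on $O$ and
non-trivial on $\p^{-1}$.

\section{Type I $A_n$ integrals over a local field}

Let $G_r=GL_r(F)$, with $|g|=|\det g|$ and Haar measure $|g|^{-r}\prod dg_{ij}$. Denote
by $T_r$ its tempered dual and by $\mu_r$ the Plancherel measure. The space $T_0$ is a
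point of mass one. We write $d\chi=d\mu_1(\chi)$.

A \emph{parameter of rank $N$} is a formal sum $\sigma=\boxplus_i\,\delta_i|\cdot|^{s_i}$,
where the $\delta_i$ are unitary square-integrable representations of $G_{d_i}$ and
$\sum d_i=N$. The numbers $\Re s_i$ are its \emph{exponents}. Holomorphic dependence
on $\sigma$ means holomorphic dependence on the $s_i$. For parameters of ranks $N,N'$ set
\[
\G(\sigma\times\tau)=\gamma(0,\sigma\times\tau,\psi^{-1})^{-1},
\]
where $\gamma$ is the Rankin--Selberg factor \cite{JPSS}. This function is
multiplicative with respect to $\boxplus$ and equals $\G(\sigma\tau)$ when $N=N'=1$.
It is holomorphic when each exponent of $\sigma$ plus each exponent of $\tau$ is
positive, and
\begin{equation}\label{refl}
\G(\sigma\times\tau)\,\G(\tilde\sigma\times\tilde\tau|\cdot|)
=\omega_\sigma(-1)^{N'}\omega_\tau(-1)^N .
\end{equation}
Replacing $\psi$ by $\psi^{-1}$ multiplies $\G(\sigma\times\tau)$ by the same sign.

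The Plancherel formula of Harish-Chandra, combined with Shahidi's computation of the
density, reads
\begin{equation}\label{planch}
d\mu_n(\delta_1\boxplus\dots\boxplus\delta_r)=\frac1{r!}
\prod_{i<j}|\G(\delta_i\times\tilde\delta_j)|^{-2}\prod_i d\mu_{d_i}(\delta_i),
\end{equation}
where the $\delta_i$ run over ordered tuples of square-integrable representations; see
\cite{Wa,Sh} and, for the normalization, \cite{BP}. Over $\CC$ only characters occur, and
$|\G(\chi_1/\chi_2)|^{-2}=-(x_1-x_2)(x_1'-x_2')$. Over $\R$ we have
$d\chi=\kappa\sum_\epsilon d\Im x$ with $\kappa=(8\pi)^{-1/2}$, and
\begin{equation}\label{Q}
|\G(\chi_1/\chi_2)|^{-2}=(x_1-x_2)Q(\chi_1,\chi_2),\qquad
Q=\ii\,\frac{y_1-y_2}{y_1+y_2},\quad y_j=(-1)^{\epsilon_j}e^{\pi\ii x_j}.
\end{equation}
A square-integrable representation of $GL_2(\R)$ has the same gamma factors as a pair
of characters
\begin{equation}\label{ds}
\chi_{(k)}=\chi\,\iota^k\sgn,\quad \chi,\qquad k\ge1,\quad \Re x=-k/2 .
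\end{equation}
The Plancherel measure on the $k$-th family is $2\kappa k\,d\chi$, with both values of
$\epsilon$ included.

Let $\sigma,\tau$ have rank $N$ and positive exponents. Put $\omega=\omega_\sigma\omega_\tau$
and define $\Sigma\in\R$ by requiring that $\omega|\cdot|^{-\Sigma}$ be unitary. Our
integral is
\begin{equation}\label{I}
I_n(\sigma,\tau;z)=\int_{T_n}\omega_\pi(z)f(\pi)\,d\mu_n(\pi),\qquad
f(\pi)=\omega_\pi(-1)^N\G(\sigma\times\pi)\G(\tau\times\tilde\pi),
\end{equation}
for $z\in F^\times$. In particular $I_0=1$. Replacing $\psi$ by $\psi(a\,\cdot)$ multiplies
$I_n$ by $\omega(a)^{-n}|a|^{nN-n^2/2}$ and $\G(\sigma\times\tau)$ by
$\omega(a)^{-N}|a|^{N^2/2}$. All our identities are invariant under this change, so the
choice of $\psi$ above is no restriction.

For non-archimedean $F$ let $C(\pi)=q^{c(\pi)}$, where $c(\pi)$ is the conductor.
Otherwise let $C(\pi)=\prod_jC_j$ with $C_j=(1+|x_j|)^{[F:\R]}$, the product running over
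the $n$ characters that make up $\pi$. Locally uniformly in the parameters,
\begin{equation}\label{bound}
|f(\pi)|\ll C(\pi)^{\Sigma-N}.
\end{equation}
This follows from Stirling's formula, or from
$c(\delta_i\times\pi)=d_i\,c(\pi)+O(1)$ and the boundedness of the ratio of $L$-factors.

Fix a large constant $C_0$. Let $X_n\subset T_n$ consist of the representations
$\chi\boxplus\pi'$ with $\chi\in T_1$ and $C(\chi)>C_0\,C(\pi')^2$.

\begin{lemma}\label{L1}
The function $C^{-t}$ is integrable over $T_n$ for $t>n$, and over $T_n\setminus X_n$ for
$t>n-\frac13$.
\end{lemma}

\begin{proof}
In the archimedean case order the characters so that $C_1\ge C_2\ge\cdots$. By
\eqref{planch}, a dyadic box has measure $O(\prod_jC_j^{\,n-j+1})$. This gives the first
claim. Outside $X_n$ we have $C_1\le C_0(C_2\cdots C_n)^2$. For $t<n$, summation over
$C_1$ then leaves $\prod_{j\ge2}C_j^{\,1-j+3(n-t)}$, which gives the second claim.

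In the non-archimedean case let $K(c)\subset GL_n(O)$ be the subgroup with last row
congruent to $(0,\dots,0,1)$ modulo $\p^c$. Its volume is $v_n=\prod_{i\le n}(1-q^{-i})$ for
$c=0$, and $v_{n-1}q^{-nc}$ for $c\geq1$. The $K(c)$-fixed vectors of $\pi$ correspond to
the symmetric polynomials in $n-1$ variables of degree at most $c-c(\pi)$ in each
variable \cite{JPSS2,Re}. So for $c\geq c(\pi)$ their dimension is $\binom{c-c(\pi)+n-1}{n-1}$, and
otherwise it is zero. The integral of this dimension over $T_n$ is $1/\vol K(c)$.
Summing over $c$ with the weight $u^c$ gives
\[
M_n(u):=\int u^{c(\pi)}d\mu_n=\frac{(1-u)^{n+1}}{v_n(1-q^nu)},
\]
which proves the first claim.

On $X_n$ we have $|\G(\chi\times\tilde\pi')|^{-2}=C(\chi)^{n-1}$, and the characters of
conductor $c\ge2$ have measure $(1-q^{-1})q^c$. With $C_0=q^{c_0}$, the contribution of
$X_n$ to $M_n$ is therefore
\[
(1-q^{-1})\,\frac{(q^nu)^{c_0+1}}{1-q^nu}\,M_{n-1}(q^{2n}u^3).
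\]
This function has the same residue at $u=q^{-n}$ as $M_n$. Hence their difference, a
power series with non-negative coefficients, converges for $|u|<q^{-n+1/3}$.
\end{proof}

Thus $I_n$ converges absolutely for $\Sigma<N-n$. We now continue it past this bound and
find its singularity at $z=1$.

\begin{lemma}\label{L2}
Let $N=n+m$ with $n,m\ge1$, and $\omega'=\omega|\cdot|^{-m}$. Take
$\phi\in C_c^\infty(F^\times)$ equal to $1$ near $1$, and put
$h(z)=\phi(z)\G(\omega')\big(\omega'(1-z)^{-1}-1\big)$. Then, for $m-\frac14<\Sigma<m$ and
$z\ne1$,
\begin{equation}\label{sing}
I_n(\sigma,\tau;z)=\omega_\tau(-1)\,h(z)\,I_{n-1}(\sigma,\tau;z)+\int_{T_1}\xi(z)\,d\rho(\xi),
\end{equation}
where $\rho$ is a finite complex measure depending holomorphically on the parameters for
$|\Sigma-m|<\frac14$.
\end{lemma}

\begin{proof}
The function $h$ is holomorphic in $\omega'$ in this range. At $\omega'=1$ it is a non-zero
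multiple of $\phi(z)\log|1-z|$. Put $g(\chi)=\int h(z)\chi(z)^{-1}dz/|z|$.

For $\chi\in T_1$ with large $C(\chi)$ define $c\in F^\times$ by $\chi(1+y)=\psi(-cy)$. Here
$y\in\p^{\lceil c(\chi)/2\rceil}$, or the equality is taken to first order in $y$ if $F$ is
archimedean. Then $|c|\asymp C(\chi)$ and, up to factors $1+O(C(\chi)^{-1/2})$,
\[
\G(\sigma\times\chi)=\omega_\sigma(c)\G(\chi)^N,\qquad
\chi(-1)\G(\chi)\G(\chi^{-1})=|c|^{-1},\qquad g(\chi)=\omega'(c)|c|^{-1}.
\]
The first two relations follow from Stirling's formula, or from the stability of highly
ramified gamma factors \cite{JS} and the evaluation of Gauss sums. The third is the usual
asymptotics of a Fourier integral with one power singularity: put $z=1-y$, replace
$\chi(1-y)^{-1}$ by $\psi(-cy)$, and use \eqref{gam}. In the non-archimedean case all three
relations are exact.

On $X_n$ we also have $|\G(\chi\times\tilde\pi')|^{-2}=|c|^{n-1}(1+O(C(\chi)^{-1/4}))$.
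Therefore, on $X_n$,
\[
f\,d\mu_n=\omega_\tau(-1)\,g(\chi)f(\pi')\big(1+O(C(\chi)^{-1/4})\big)\,d\chi\,d\mu_{n-1}(\pi').
\]
Let $\rho$ be the image, under the central character map, of the difference between
$f\,d\mu_n$ and the measure $\omega_\tau(-1)g(\chi)f(\pi')\,d\chi\,d\mu_{n-1}$ on
$T_1\times T_{n-1}$. This difference has three parts:
\begin{itemize}
\item the restriction of $f\,d\mu_n$ to $T_n\setminus X_n$;
\item the error term on $X_n$, of size $C(\chi)^{\Sigma-m-5/4}C(\pi')^{\Sigma-N}$;
\item the pairs with $C(\chi)\le C_0C(\pi')^2$, which contribute
$O(\int C^{3/4-n}d\mu_{n-1})$.
\end{itemize}
By Lemma~\ref{L1}, all three are finite for $\Sigma<m+\frac14$, locally uniformly. For
$\Sigma<m$ the function $g$ is integrable, and Mellin inversion gives \eqref{sing}.
\end{proof}

The integral $I_{n-1}$ converges for $\Sigma<m+1$. So \eqref{sing} continues $I_n$
holomorphically to $\Sigma<m+\frac14$, and the result is continuous in $z\ne1$. From now
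on $I_n$ denotes this continuation.

\section{Transformation rules}

Put $\hat\sigma=\tilde\sigma|\cdot|^{1/2}$ and $\hat\tau=\tilde\tau|\cdot|^{1/2}$. This replaces
each exponent $e$ by $\frac12-e$, and $\Sigma$ by $N-\Sigma$.

\begin{theorem}\label{T1}
Let $F$ be any local field and $N=n+m$ with $n,m\ge1$. Let $\sigma,\tau$ be parameters of
rank $N$ with exponents in $(0,\frac12)$ and $|\Sigma-m|<\frac14$. Then, for $z\ne0,1$,
\begin{equation}\label{main}
I_n(\sigma,\tau;z)=\omega(-1)^m\,\frac{\omega_\tau(-z)}{|z|^{m/2}}\,
\frac{|1-z|^m}{\omega(1-z)}\;\G(\sigma\times\tau)\;I_m(\hat\sigma,\hat\tau;z).
\end{equation}
\end{theorem}

For $n=m=1$ this is a form of Euler's transformation of the ${}_2F_1$ function. For
$F=\CC$ it is the duality of \cite{BPZ}.

The substitution $\pi\to\tilde\pi$ gives $I_n(\sigma,\tau;z)=I_n(\tau,\sigma;z^{-1})$, and
\eqref{main} is invariant under this symmetry. So we may assume $|z|\le1$. For
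archimedean $F$ we may assume $|z|<1$, by continuity.

\subsection{Non-archimedean fields}

The domain of parameters is convex. By holomorphy it suffices to treat
$\sigma=\sigma_0|\cdot|^{s/2}$ and $\tau=\tau_0|\cdot|^{s/2}$, with $\sigma_0,\tau_0$ tempered and
$0<\Re s<1$. Then $\Sigma=N\Re s$.

Let $U_r,\bar B_r,P_r\subset G_r$ be the upper unipotent subgroup, the lower triangular
subgroup and the subgroup with last row $e_r=(0,\dots,0,1)$. Let $w_r$ be the
antidiagonal permutation matrix, and put $g^*=w_r\,{}^tg^{-1}w_r$ and $W^*(g)=W(g^*)$.
The group $P_r^*$ consists of the matrices with first column ${}^te_1$. We write
$\W(\pi,\psi)$ for the Whittaker model. We use the following four facts.

\smallskip
(a) For $\pi\in T_r$, restriction to $P_r$ is injective on the Whittaker model, and the
norm $\|V\|^2=\int_{U_r\backslash P_r}|V|^2$ is $G_r$-invariant \cite{Be}.

(b) For $f_1,f_2\in C_c^\infty(U_n\backslash G_n,\psi)$,
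\[
\int f_1\bar f_2=\int_{T_n}\sum_V\Big(\int f_1V\Big)\overline{\Big(\int f_2V\Big)}\,d\mu_n(\pi),
\]
where $V$ runs over an orthonormal basis of $\W(\pi,\psi^{-1})$. A proof is recalled in
the Appendix.

(c) For $W\in\W(\sigma_0,\psi)$, $W'\in\W(\tau_0,\psi^{-1})$ and $\Phi\in C_c^\infty(F^N)$, the
integral
\[
Z(s,W,W',\Phi)=\int_{U_N\backslash G_N}W(g)W'(g)\Phi(e_Ng)|g|^sdg
\]
converges absolutely for $\Re s>0$. Put $\tilde W(g)=W^*(gw_N)$ and
$\mathcal F\Phi(y)=\int\Phi(v)\psi(v\,{}^ty)dv$. Then \cite[Theorem 2.7]{JPSS}
\[
Z(1-s,\tilde W,\tilde W',\mathcal F\Phi)
=\omega_\tau(-1)^{N-1}\gamma(s,\sigma_0\times\tau_0,\psi)\,Z(s,W,W',\Phi).
\]

(d) Put $w=\left(\begin{smallmatrix}0&1_n\\1_m&0\end{smallmatrix}\right)$. For $\pi\in T_n$,
$V\in\W(\pi,\psi^{-1})$ and $0<\Re t<1$,
\begin{multline*}
\int_{U_n\backslash G_n}W(\diag(g,1_m)w)V(g)|g|^{t-m/2}dg\\
=\frac{\omega_\pi(-1)^{N-1}}{\gamma(t,\sigma_0\times\pi,\psi)}
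\int_{U_n\backslash G_n}\int W\begin{pmatrix}1_m&0\\gY&g\end{pmatrix}V(g)|g|^{t-1+m/2}dY\,dg,
\end{multline*}
where $Y$ runs over the $n\times m$ matrices with zero first column. This is the
$G_N\times G_n$ equation of \cite[Theorem 2.7]{JPSS} for $W(\cdot\,w)$, after the
substitution $g\to w_n{}^tg^{-1}$ on its dual side.

\subsubsection*{Howe vectors}
For $k\ge1$ consider the compact group and its character
\[
J_r=\{g\in G_r:\ g_{ij}-\delta_{ij}\in\p^{k+2k(i-j)}\},\qquad
\psi_J(g)=\psi\Big(\sum_i g_{i,i+1}\Big).
\]
Both $J_r$ and the pair $\{\psi_J,\psi_J^{-1}\}$ are stable under $*$. Put
$\nu_r=\vol(\bar B_r\cap J_r)$ and $\nu_0=1$. Take a Whittaker function equal to $1$ at the
identity and average it over $J_r\cap U_r$ against $\psi_J^{-1}$. For large $k$ the result is
a \emph{Howe vector}: it transforms under $J_r$ by $\psi_J$ and equals $1$ at the identity.

The ideals prescribed for the entries $(i,c)$ and $(c-1,i)$ annihilate each other under
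$\psi$. This leads to the following \emph{support argument}. Let a Whittaker function $V$
transform under $J_r$ by a character that equals $\psi_J$ on $J_r\cap U_r$. For
$p\in G_{c-1}$ and $u=1+\sum_{i<c}u_iE_{ic}\in J_r$ we have
\[
\psi\Big(\sum_i p_{c-1,i}u_i\Big)V(p)=V(pu)=\psi(u_{c-1})V(p).
\]
So if $V(p)\ne0$, the last row of $p$ is the last row of an element of $J_{c-1}$, and
$p\in U_rG_{c-2}(J_r\cap\bar B_{c-1})$. By descending induction, $V|_{P_r}$ is supported on
$U_r(J_r\cap P_r)$, and hence $\|V\|^2=\nu_{r-1}|V(1)|^2$. Applying $*$ gives the same
statement about the support on $P_r^*$.

Let $\lambda=1-z$ and $|\lambda|=q^{-a}$, so that $a\geq0$. Take $k\ge2a$ so large that
$\sigma_0$ and $\tau_0$ have Howe vectors $W$ and $W_0'$, for $\psi$ and $\psi^{-1}$
respectively. Define
\begin{gather*}
W'(g)=W_0'(g\diag(1_m,z1_n)),\qquad
L_r=\prod_{j=1}^r\p^{k-2kj},\qquad L_r'=\prod_{j=1}^r\p^{k+2k(r-j)},\\
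\Lambda=L_m'\times\lambda^{-1}L_n,\qquad \Phi(v)=\psi(-\lambda v_{m+1})\,\mathbf 1_{e_m+\Lambda}(v).
\end{gather*}
Here $e_m$ is the $m$-th basis vector of $F^N$, and $L_r'$ is the annihilator of $L_r$ with
its coordinates reversed.

We have $Z(s,W,W',\Phi)=\int B(v)\Phi(v)dv$, where
\[
B(e_Ng)=\int_{U_{N-1}\backslash G_{N-1}}W(pg)W'(pg)|pg|^{s-1}dp.
\]
Both $W$ and $W'$ are invariant under $J_N\cap\bar B_m$. Therefore
\begin{equation}\label{ZB}
Z(s,W,W',\Phi)=\vol(L_m')\int_{\lambda^{-1}L_n}B(0,\dots,0,1,x)\,\psi(-\lambda x_1)\,dx .
\end{equation}

For $x\in\lambda^{-1}L_n$ let $X$ be the $m\times n$ Toeplitz matrix $X_{ij}=x_{m-i+j}$, where
$x_l=0$ for $l>n$. Put $u_x=\left(\begin{smallmatrix}1_m&X\\0&1_n\end{smallmatrix}\right)$. Then
$e_Nwu_x=(0,\dots,0,1,x)$, and $u_x$ normalizes $J_N$. So $W_x=W(\cdot\,u_x)$ transforms
under $J_N$ by a character.

To find this character, write $\psi_J(1+Y)=\psi(\operatorname{tr}DY)$ with
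$D=\sum E_{i+1,i}=\left(\begin{smallmatrix}D_m&0\\E&D_n\end{smallmatrix}\right)$. Then
\[
u_xDu_x^{-1}-D=\begin{pmatrix}XE&XD_n-D_mX-XEX\\0&-EX\end{pmatrix}.
\]
The term $XEX$ does not contribute, because $k\ge2a$. The matrix $XE$ is supported in its
last column, and $EX$ in its first row. By the Toeplitz property, $XD_n-D_mX$ is also
supported in its first row. Thus
\begin{equation}\label{pert}
\parbox{0.82\textwidth}{the ratio of the character of $W_x$ to $\psi_J$ depends only on the
entries $Y_{mj}$ with $j\le m$, and $Y_{i1}$, $Y_{i,m+1}$ with $i>m$.}
\end{equation}
The same holds for $W_{0,zx}'=W_0'(\cdot\,u_{zx})$. We now evaluate \eqref{ZB} in three steps.

\subsubsection*{Step 1: reduction to $G_n$}
Apply the support argument to $p\mapsto W_x(pw)$, the group $wJ_Nw^{-1}$ and the columns
$N,N-1,\dots,n+2$. In the original numbering these are the columns $m,\dots,2$, and the
rows that get constrained are $m-1,\dots,1$. None of the entries in \eqref{pert} is
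involved. Hence the support lies in the set of
\[
p=u\begin{pmatrix}g&0\\X_1&b\end{pmatrix},\qquad u\in U_{N-1},\quad g\in G_n,\quad
b\in\bar B_{m-1}\cap J_{m-1},
\]
where $X_1$ lies in the lattice of entries $(i,j)$ of $J_N$ with $i<m<j$. Since $|z|\le1$,
the integrand of $B$ does not depend on $X_1$ or $b$ on this set.

Let $\mathcal Y$ be the lattice of entries $(i,j)$ of $J_N$ with $i>m\ge j\ge2$. It is dual to
the lattice of the $X_1$. The measure on $U_{N-1}\backslash G_{N-1}$ is
$|g|^{1-m}dg\,dX_1\,db$ on the support. We obtain
\begin{multline}\label{step1}
B(0,\dots,0,1,x)\\=\frac{\nu_{m-1}}{\vol\mathcal Y}\int_{U_n\backslash G_n}
W_x(\diag(g,1_m)w)\,W_{0,zx}'(\diag(zg,1_m)w)\,|g|^{s-m}dg .
\end{multline}

\subsubsection*{Step 2: Whittaker transforms}
Apply (d) to $W_x$. The matrix on the right-hand side lies in $P_N^*$. By the support
argument we need only $g\in U_nJ_n$ and $Y\in\mathcal Y$, and by \eqref{pert} the integrand
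does not depend on $Y$ there. Hence
\begin{equation}\label{step2}
\int W_x(\diag(g,1_m)w)V(g)|g|^{t-m/2}dg
=\frac{\omega_\pi(-1)^{N-1}\vol\mathcal Y}{\gamma(t,\sigma_0\times\pi,\psi)}\int\Delta_xV .
\end{equation}
Here $\Delta_x(g)=W_x(\diag(1_m,g))$ is supported on $U_nJ_n$, and on $J_n$ it equals
\[
\psi(xg^{-1}\,{}^te_1)\,\psi_J(g)=\psi(x_1)\,\psi_x(g).
\]
The character $\psi_x$ defined by this formula agrees with $\psi_J$ on $J_n\cap P_n^*$. Two
such characters coincide exactly when $x-x'\in L_n$.

Suppose $V\in\W(\pi,\psi^{-1})$ transforms by $\psi_x^{-1}$. By the support argument, its
restriction to $P_n^*$ is $V(1)$ times a function that does not depend on $x$. By (a), the
space of such $V$ is at most a line, and it is non-zero for at most one class
$x(\pi)+L_n$.

Let $\Omega_k\subset T_n$ be the set of $\pi$ for which such a class exists in
$\lambda^{-1}L_n$. It is relatively compact, and each $\pi$ belongs to $\Omega_k$ for all large
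$k$. Note that $zx\equiv x$ modulo $L_n$. For the vector with $V(1)=1$ we have
$\int\Delta_xV=\psi(x_1)\nu_n$ and $\|V\|^2=\nu_{n-1}$. Since $\vol(L_n)=\nu_{n-1}/\nu_n$,
\begin{equation}\label{count}
\int_{\lambda^{-1}L_n}\sum_V\Big(\int\Delta_xV\Big)\overline{\Big(\int\Delta_{zx}V\Big)}
\psi(-\lambda x_1)\,dx=\nu_n\,\mathbf 1_{\Omega_k}(\pi).
\end{equation}

\subsubsection*{Step 3: Parseval's formula}
We apply (b) to \eqref{step1}, attaching $|g|^{(s-m)/2}$ to each factor. These factors are
not compactly supported, but their restrictions to $|g|=q^{-j}$ are, and the restrictions
vanish for $j\ll0$. Their transforms are the Laurent coefficients of \eqref{step2} in
$q^{-t}$. The function \eqref{step2} is holomorphic for $\Re t>0$, and on each vertical line it is
bounded uniformly in $\pi\in\Omega_k$. By Cauchy's estimate the $L^2$ norms of the restrictions
decay exponentially in $j$. Hence (b) applies.

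The substitution $g\to z^{-1}g$ in the second transform produces
$\omega_\pi(z)|z|^{n(m-s)/2}$. Moreover,
\[
\gamma(\tfrac s2,\sigma_0\times\pi,\psi)^{-1}\gamma(\tfrac s2,\tau_0\times\tilde\pi,\psi^{-1})^{-1}
=\omega_\sigma(-1)^nf(\pi).
\]
Counting the entries of $\bar B_N\cap J_N$ gives $\vol(L_m')\nu_{m-1}=\nu_m$ and
$\nu_m\nu_n\vol\mathcal Y=\nu_Nq^{2kmn}\vol L_n$. So \eqref{ZB} and
\eqref{step1}--\eqref{count} yield
\begin{equation}\label{Zk}
Z(s,W,W',\Phi)=\nu_Nq^{2kmn}\vol(L_n)\,\omega_\sigma(-1)^n|z|^{n(m-s)/2}\,I_n^{(k)}(\sigma,\tau;z),
\end{equation}
where $I_n^{(k)}$ is the integral \eqref{I} restricted to $\Omega_k$.

\subsubsection*{The dual side}
Let $\Phi^*$ be defined like $\Phi$, with $(n,m,\psi)$ replaced by $(m,n,\psi^{-1})$. Directly
from the definitions,
\begin{gather*}
\mathcal F\Phi(\lambda vw_N)=\vol(\Lambda)\,\Phi^*(v),\qquad
\vol\Lambda=|\lambda|^{-n}\vol L_n/\vol L_m,\\
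W'^*(g)=\omega_{\tau_0}(z)\,W_0'^*(g\diag(1_n,z1_m)).
\end{gather*}
The functions $W^*$ and $W_0'^*$ are Howe vectors of $\tilde\sigma_0$ and $\tilde\tau_0$. The
substitution $g\to\lambda gw_N$ gives
\[
Z(1-s,\tilde W,\tilde W',\mathcal F\Phi)
=\omega(\lambda)^{-1}|\lambda|^N\vol(\Lambda)\,Z(1-s,W^*,W'^*,\Phi^*).
\]
Now use \eqref{Zk} for the data $(m,n,\tilde\sigma_0,\tilde\tau_0,\psi^{-1},1-s)$. Passing from
$\psi^{-1}$ back to $\psi$ multiplies the integrand by $\omega(-1)^m$. So the last expression
equals
\[
\nu_Nq^{2kmn}\vol(L_n)\,\frac{|\lambda|^m}{\omega(\lambda)}\,\omega_{\tau_0}(z)\,
\omega_\tau(-1)^m|z|^{m(n-1+s)/2}\,I_m^{(k)}(\hat\sigma,\hat\tau;z).
\]
Insert this and \eqref{Zk} into (c), and use
$\gamma(s,\sigma_0\times\tau_0,\psi)^{-1}=\omega(-1)^N\G(\sigma\times\tau)$. We obtain exactly
\eqref{main}, with $I_n^{(k)}$ and $I_m^{(k)}$ in place of $I_n$ and $I_m$, for all
$0<\Re s<1$.

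Let $k\to\infty$. By dominated convergence, the left-hand side converges for $N\Re s<m$
and the right-hand side for $N\Re s>m$, locally uniformly. Both are the same holomorphic
function of $s$, which is periodic in $\Im s$. By the maximum principle the convergence
also holds across the line $N\Re s=m$. The limit continues both sides of \eqref{main}.
This proves Theorem~\ref{T1} for non-archimedean fields.

\subsection{Real and complex fields}

Using \eqref{ds}, write $\sigma$ and $\tau=\boxplus\,\eta_j$ as sums of characters, with
$x$-coordinates $a_j$ and $b_j$. The function $\Theta(\chi)=\chi(z)f(\chi)$ satisfies
\begin{equation}\label{rec}
\Theta(\chi\iota)=z\prod_{j=1}^N\frac{a_j+x}{1+x-b_j}\;\Theta(\chi).
\end{equation}
Over $\CC$ the same relation holds for $\bar\iota,\bar z,x',a',b'$. For generic $b$ put
$\theta=z\,d/dz$ and
\[
u_l=z^{b_l}\sum_{p\ge0}z^p\prod_{j=1}^N\frac{(a_j+b_l)_p}{(1+b_l-b_j)_p},\qquad
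\mathsf W_S(a,b;z)=\frac{\det(\theta^{n-i}u_l)_{1\le i\le n,\ l\in S}}
{\prod_{l\in S}z^{b_l}\prod_{l<l'\in S}(b_l-b_{l'})},
\]
where $S\subset\{1,\dots,N\}$ has $n$ elements. Thus $\mathsf W_S$ is a power series with constant term $1$.
We claim that, for $\Sigma<m$ and $|z|<1$,
\begin{equation}\label{series}
I_n(\sigma,\tau;z)=\sum_Sc_S\,\mathsf W_S(a,b;z),\quad
c_S=\prod_{l\in S}\Big[\eta_l\big((-1)^{m-1}z\big)\G(\sigma\times\eta_l)
\prod_{j\notin S}\G(\eta_j/\eta_l)\Big],
\end{equation}
with the additional factor $\mathsf W_S(a',b';\bar z)$ when $F=\CC$.

We write $\operatorname{res}$ for the contribution of a pole that is crossed when a contour
moves to the right. With our measures, $\G(\eta\chi^{-1})$ has $\operatorname{res}=1$ at
$\chi=\eta$.

\subsubsection*{The complex field}
By \eqref{planch} and Andr\'eief's formula,
\[
I_n=(-1)^{n(n-1)/2}\det\Big(\int x^{n-i}x'^{\,n-j}\,\Theta\,d\chi\Big)_{i,j=1}^n .
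\]
Move the contour to $\Re(x+x')=2R$, with $R\to\infty$ along a generic arithmetic
progression. Stirling's formula bounds $\Theta$ there by
$|z|^RR^{O(1)}(1+|x|)^{2(\Sigma-N)}$, so the shifted integrals tend to zero.

The poles crossed are $\chi=\eta_l\iota^p\bar\iota^{\,p'}$ with $p,p'\ge0$. By \eqref{rec}, for
each $l$ the double sum of residues factorizes into a series in $z$ and a series in
$\bar z$, as in \cite{DM}. The Cauchy--Binet formula now gives a sum over $S$, with
coefficients
\begin{equation}\label{cS}
\prod_{l\in S}\operatorname*{res}_{\eta_l}\Theta\;
\prod_{l<l'\in S}\frac{(\eta_l\eta_{l'})(-1)}{\G(\eta_l/\eta_{l'})\G(\eta_{l'}/\eta_l)}=c_S .
\end{equation}
The second product is the analytic continuation of the Plancherel density. This proves
\eqref{series} over $\CC$.

\subsubsection*{The real field}
For $G,H$ of the form $x^j\Theta$ with $j<n$, put $\langle G\rangle=\int G\,d\chi$ and
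\begin{multline*}
\langle G,H\rangle=\frac12\iint Q(\chi_1,\chi_2)\big(G(\chi_1)H(\chi_2)-G(\chi_2)H(\chi_1)\big)d\chi_1d\chi_2\\
+2\kappa\sum_{k\ge1}\int_{\Re x=-k/2}\big(G(\chi_{(k)})H(\chi)-G(\chi)H(\chi_{(k)})\big)d\chi .
\end{multline*}
The two characters in \eqref{ds} have opposite values of $y$. Hence all factors $Q$ joining
such a pair to other characters multiply to a constant. The density \eqref{planch} is
therefore the Vandermonde determinant in the $x_j$, times a power of $\ii$, times $\prod Q$
over the unpaired characters.

By Schur's identity
$\prod_{i<j}\frac{y_i-y_j}{y_i+y_j}=\operatorname{Pf}\big(\frac{y_i-y_j}{y_i+y_j}\big)$ and de Bruijn's
formula \cite{dB},
\begin{equation}\label{pf}
I_n=\ii^{\,n(n-1)/2-\lfloor n/2\rfloor}\operatorname{Pf}
\big(\langle x^{n-i}\Theta,x^{n-j}\Theta\rangle\big)_{i,j=1}^n .
\end{equation}
For odd $n$ Schur's matrix is bordered by a column of ones, and the matrix in \eqref{pf} by the column
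$\langle x^{n-i}\Theta\rangle$.

Assume, as we may, that $\Im b_l\ne-\Im a_j$ for all $l,j$. Choose a contour $\mathcal C$ in
$\Re x\le0$ that meets each horizontal line once. We require it to coincide with the
imaginary axis outside narrow horizontal strips around the $b_l$, to pass to the left of all $b_l$, and to
avoid $b_l+\Z$.

The poles of $\Theta(\chi)$ and of $\Theta(\chi)\Theta(\chi_{(k)})$ that come from $\tau$ lie to the right of
both $\mathcal C$ and the original contours. Those that come from $\sigma$ lie to the left of both. On
$\mathcal C\times\mathcal C$ the only pole of $Q$ is at $x_1=x_2$, where it is cancelled by the antisymmetrization.
So all the integrals can be taken over $\mathcal C$.

In this form \eqref{pf} is holomorphic in each $b_l$ separately, and we may perturb the
$b_l$ to generic values. If $\tau$ contains square-integrable representations of $GL_2(\R)$,
then \eqref{series} will mean that its right-hand side is regular at $\tau$ and takes the
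value $I_n$ there.

At a fixed distance from the points $b_l+\Z$, and to the right of $\mathcal C$, we have
$|\Theta|\ll|z|^{\Re x}(1+|x|)^{\Sigma-N}$. So contours can be moved to $+\infty$. Put
$G_l=\sum_{p\ge0}\operatorname{res}_{\eta_l\iota^p}G$. Then $\langle G\rangle=\sum_lG_l$.

Next, $\langle G,H\rangle=\frac12\big(A(G,H)-A(H,G)\big)$, where for small $\varepsilon>0$
\[
A(G,H)=\int_{\mathcal C}\int_{\mathcal C+\varepsilon}Q(\chi_1,\chi_2)G(\chi_1)H(\chi_2)\,d\chi_2\,d\chi_1
-4\kappa\sum_{k\ge1}\int_{\mathcal C}G(\chi)H(\chi_{(k)})\,d\chi .
\]
Move the $\chi_2$-contour to $+\infty$. The kernel $Q$ has $\operatorname{res}=4\kappa$ at
$\chi_2=(\chi_1)_{(k)}$. These poles cancel the discrete series exactly, which leaves
\[
A(G,H)=\sum_lH_l\int_{\mathcal C}Q(\chi,\eta_l)G(\chi)\,d\chi .
\]
Now move $\chi$ to $+\infty$. The poles of $G$ give $\sum_{l'}Q(\eta_{l'},\eta_l)G_{l'}$. The
poles of $Q$ give a multiple of $\sum_pG(\eta_l\iota^p\sgn)$.

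In the last sum the terms with $p<0$ vanish, because $\G(\iota^{-p}\sgn)=0$. The remaining terms obey the
same recursion \eqref{rec} as the residues in $G_l$. So this sum is a multiple of $G_l$, with
a coefficient that does not depend on $G$. It contributes to $A$ a form symmetric in $G$
and $H$, which drops out of $\langle G,H\rangle$. Thus
\[
\langle G,H\rangle=\sum_{l,l'}Q(\eta_l,\eta_{l'})G_lH_{l'} .
\]
Apply the Schur and de Bruijn formulas in reverse, now to a finite sum over $l$. This gives
\[
I_n=\sum_S\det\big((x^{n-i}\Theta)_l\big)_{i\le n,\ l\in S}\prod_{l<l'\in S}Q(\eta_l,\eta_{l'}).
\]
By \eqref{Q}, \eqref{rec} and \eqref{cS}, this is \eqref{series}.

\subsubsection*{Comparison of the series}
We need the identity
\begin{equation}\label{euler}
\mathsf W_S(a,b;z)=(1-z)^{m-\sum_j(a_j+b_j)}\;\mathsf W_{S^c}(\tfrac12-a,\tfrac12-b;z).
\end{equation}
It is known \cite{BPZ}. We give a short proof, based on the duality relations of Beukers
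and Jouhet \cite{BJ}.

Let $\hat u_l$ be $z^{-1/2}$ times the function $u_l$ formed with the parameters
$\frac12-a$, $\frac12-b$. Consider
\[
M_{ij}=\sum_l\frac{\theta^iu_l\cdot(-\theta)^j\hat u_l}{\prod_{l'\ne l}(b_l-b_{l'})},
\qquad 0\le i,j<N .
\]
The coefficient of $z^k$ in $M_{ij}$ is the sum of the ordinary residues of the rational
function
\[
x^i(x-k)^j\prod_{l=1}^N\frac{(a_l+x-k)_k}{(x-b_l-k)_{k+1}},
\]
which behaves like $x^{i+j-N}$ at infinity. So $M_{ij}=0$ for $i+j<N-1$, and
$M_{ij}=(1-z)^{-1}$ for $i+j=N-1$.

Jacobi's theorem on complementary minors now shows that $\mathsf W_S$ is a constant
multiple of $(1-z)^m\,\mathsf W_{\{1,\dots,N\}}(a,b;z)\,\mathsf W_{S^c}(\frac12-a,\frac12-b;z)$.
The constant is $1$, as one sees at $z=0$. The $u_l$ solve
$\prod(\theta-b_j)u=z\prod(\theta+a_j)u$, so Abel's formula gives
$\mathsf W_{\{1,\dots,N\}}=(1-z)^{-\sum(a_j+b_j)}$. This proves \eqref{euler}.

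Finally, let $\hat c_{S^c}$ be the coefficient in \eqref{series} for
$I_m(\hat\sigma,\hat\tau;z)$. By \eqref{refl},
$\G(\sigma\times\eta_j)\G(\hat\sigma\times\hat\eta_j)=\omega_\sigma(-1)\eta_j(-1)^N$. Hence
\[
c_S=\omega(-1)^m\,\omega_\tau(-z)\,|z|^{-m/2}\,\G(\sigma\times\tau)\,\hat c_{S^c}.
\]
Together with \eqref{euler}, this shows that the two series satisfy \eqref{main} as
meromorphic functions of the parameters. By analytic continuation, \eqref{series} holds for
$\Sigma<m+\frac14$, and its dual holds for $\Sigma>m-\frac14$. This completes the proof of
Theorem~\ref{T1}.\qed

\section{Limiting cases of the transformation rules}

The limit $z\to1$ lowers the rank of one of the integrals and gives \eqref{main0}.

\begin{theorem}\label{T2}
Let $F$ be any local field and $N=n+m+1$ with $n\ge1$, $m\ge0$. Let $\sigma,\tau$ be
parameters of rank $N$ with exponents in $(0,\frac12)$ and $m<\Sigma<m+1$. Then both
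integrals below converge absolutely, and
\begin{equation}\label{DM}
I_n(\sigma,\tau;1)=\omega(-1)^m\,\frac{\G(\sigma\times\tau)}{\G(\omega|\cdot|^{-m})}\;
I_m(\hat\sigma,\hat\tau;1).
\end{equation}
\end{theorem}

\begin{proof}
Convergence and holomorphy follow from \eqref{bound} and Lemma~\ref{L1}. So we may assume
$\Sigma>m+\frac34$. Put $\omega'=\omega^{-1}|\cdot|^{m+1}$. Theorem~\ref{T1}, for the pair
$(n,m+1)$, gives
\[
I_n(\sigma,\tau;z)=\omega(-1)^{m+1}\omega_\tau(-z)|z|^{-(m+1)/2}\,\G(\sigma\times\tau)\,
\omega'(1-z)\,I_{m+1}(\hat\sigma,\hat\tau;z).
\]
As $z\to1$ we have $\omega'(1-z)\to0$. By Lemma~\ref{L2}, the product of the last two
factors tends to $\omega_\tau(-1)\G(\omega')I_m(\hat\sigma,\hat\tau;1)$. The left-hand side is
continuous at $z=1$. It remains to note that $\G(\omega')=\omega(-1)/\G(\omega|\cdot|^{-m})$, by
\eqref{gam}.
\end{proof}

For $m=0$ we get Gustafson's $A_n$ beta integral over an arbitrary local field:
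\[
\int_{T_n}\omega_\pi(-1)^{n+1}\,\G(\sigma\times\pi)\,\G(\tau\times\tilde\pi)\,d\mu_n(\pi)
=\frac{\G(\sigma\times\tau)}{\G(\omega_\sigma\omega_\tau)} .
\]

Let us compare \eqref{DM} with \cite{SS}. For $F=\CC$ write the coordinates $(x,x')$ of the
integration variables as $\frac12(\pm m_j+\ii t_j)$. Then $\mu_n$ becomes
\[
\frac1{(2^{n+1}\pi)^nn!}\sum_{m_j\in\Z}\ \prod_{j<k}\big[(t_j-t_k)^2+(m_j-m_k)^2\big]\prod_jdt_j .
\]
Write the coordinates of the characters in $\sigma$ and $\tau$ as
$\frac12(\pm N_\ell+\ii\mathsf a_\ell)$ and $\frac12(\pm M_\ell+\ii\mathsf b_\ell)$. The powers of $\ii$
in the gamma factors cancel, and \eqref{DM} turns into formula (6.6) of \cite{DM}, as proved
in \cite[Section 7]{SS}. The condition $m<\Sigma<m+1$ becomes the condition
$-2m-2<\sum\Im(\mathsf a_\ell+\mathsf b_\ell)<-2m$ found there.

We turn to the balanced case. Write $\mu_n=\int\mu_{n,\xi}\,d\xi$, where $\mu_{n,\xi}$ lives on the
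representations with central character $\xi$ and the family is compatible with unramified
twists. Put
\[
K_n(\sigma,\tau;\xi)=\int\G(\sigma\times\pi)\,\G(\tau\times\tilde\pi)\,d\mu_{n,\xi}(\pi).
\]

\begin{corollary}
Let $N=n+m$ with $n,m\ge1$. Let the exponents lie in $(0,\frac12)$, and impose the balancing
condition $\omega=|\cdot|^m$. Then
\begin{equation}\label{bal}
I_{n-1}(\sigma,\tau;1)=\omega_\tau(-1)\,\G(\sigma\times\tau)\,I_{m-1}(\hat\sigma,\hat\tau;1).
\end{equation}
If, in addition, $\zeta=\omega_\tau|\cdot|^{-m/2}$ is unitary, then for every $\xi\in T_1$
\begin{equation}\label{rains}
K_n(\sigma,\tau;\xi)=\omega_\tau(-1)^{N+1}\,\G(\sigma\times\tau)\,K_m(\hat\sigma,\hat\tau;\xi\zeta^{-1}).
\end{equation}
\end{corollary}

\begin{proof}
The factor in \eqref{main} that involves $1-z$ now equals $1$. Comparing the coefficients of
$\log|1-z|$ by means of \eqref{sing} gives \eqref{bal}.

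By Lemma~\ref{L1} and the form of the density on $X_n$, the integral $\int C^{-n}d\mu_{n,\xi}$
is locally integrable in $\xi$. A bounded unramified twist changes $C$ by a bounded factor.
So this integral is finite for every $\xi$. By \eqref{bound}, $K_n$ converges absolutely and is
continuous.

In the proof of Lemma~\ref{L2} the function $g$ is square-integrable. Hence
$\xi(-1)^NK_n(\sigma,\tau;\xi)\,d\xi$ is the sum of a finite measure and a measure with an $L^2$ density, and
its Fourier transform is the right-hand side of \eqref{sing}. The same holds for $K_m$. Fourier inversion of
\eqref{main} gives \eqref{rains}.
\end{proof}

For $F=\CC$, formula \eqref{rains} is the $A_{n-1}\leftrightarrow A_{m-1}$ transformation of
\cite[Section 6]{SS}, up to a shift of the integration variables and analytic continuation.
The two values $\nu=0,\frac12$ of the discrete parameter used there correspond to particular
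choices of $\xi$. The case $m=1$ of \eqref{bal} is the balanced type $A$ beta integral of
\cite[Section 5]{SS}.

\section{Conclusion}

The type I transformations on the root system $A_n$ thus hold over all local fields, with
one formula for all of them. The rational weight of the complex integrals is the Plancherel
density of $GL_n(\CC)$. Over non-archimedean fields the transformation itself is a
consequence of the Rankin--Selberg functional equation.

The type $C$ transformation of \cite{SS} should have a similar extension. For $\sigma$ of
rank $2n+2m+2$, one expects the integrals of $\G(\sigma\times\varphi)$ and
$\G(\hat\sigma\times\varphi')$, taken over the tempered Langlands parameters of $SO_{2n+1}$ and
$SO_{2m+1}$, to differ by the factor $\G(\Lambda^2\sigma)/\G(\omega_\sigma|\cdot|^{-m})$, up to
normalization. We have not proved this. The exterior square functional equation is the natural
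substitute for (c), but it offers no evident counterpart of the argument $z$, on which our
proof relies.

\appendix
\section{The Whittaker--Plancherel formula}

Fact (b) is standard; see \cite{BP} for characteristic zero. The following proof fixes the
constant and works in any characteristic.

Write $f_1(g)=\int_{U_n}\phi(ug)\psi(u)^{-1}du$ with $\phi\in C_c^\infty(G_n)$. Then
$\int f_1V=(\pi(\phi)V)(1)$. It suffices to prove
\begin{equation}\label{inv}
f_1(1)=\int_{T_n}\sum_V(\pi(\phi)V)(1)\,\overline{V(1)}\,d\mu_n(\pi),
\end{equation}
since (b) follows by translating $f_1$ and integrating against $\bar f_2$.

Let $\phi$ be bi-invariant under a compact open subgroup $K$. Take $k$ so large that
$J_n\cap\bar B_n\subset K$ and $U_n\cap\operatorname{supp}\phi\subset J_n$. Let $e$ be the projector onto
the vectors that transform under $J_n$ by $\psi_J^{-1}$.

For $K$-fixed $V$, the vector $eV$ is an average over $J_n\cap U_n$, so $(eV)(1)=V(1)$. By
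the support argument, $\langle eV,V'\rangle=\nu_{n-1}V(1)\overline{V'(1)}$ for $K$-fixed $V$ and $V'$.
Hence the sum in \eqref{inv} equals $\nu_{n-1}^{-1}\operatorname{tr}(e\,\pi(\phi))$. By the Plancherel
formula its integral is
\[
\frac1{\nu_{n-1}\vol J_n}\int_{J_n}\phi\,\psi_J^{-1}
=\frac{f_1(1)}{\nu_{n-1}\vol(J_n\cap U_n)} .
\]
The last denominator equals $1$, by the duality between the entries $(i,c)$ and $(c-1,i)$.

\end{document}
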